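\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\head}[1]{\par\vspace{2mm}\noindent{\bf #1}}

\title{Beyond 4 Without Interruptions:\\
A Simple $11/3$-Competitive Traveling Repairperson}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For online traveling repairperson with $k\geq 1$ servers on an arbitrary metric,
we give a short proof that the deterministic competitive ratio is at most
$11/3<3.667$. This implies the recent $3.877$ bound of Maharjan and Sharma. Their
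algorithm interrupts its routes according to two rules. Ours never interrupts a
route; it chooses the length of each route before leaving the depot. We also give
a short proof of their $3+\epsilon$ bound for zero-residual instances. The ratio
$11/3$ carries over to non-preemptive dial-a-ride with any server capacity.
\end{abstract}

\section{Introduction}

In the online Traveling Repairperson Problem with $k$ servers ($k$-TRP), weighted
requests appear over time at points of a metric space. The servers leave a common
depot and move at speed at most one. A request $r$ of weight $w_r$ is completed at
the first time $C_r$, not before its release, at which a server is at its
location. An online algorithm pays $\ALG=\sum_r w_rC_r$. It is $\rho$-competitive
if $\ALG\leq\rho\cdot\OPT$ on every input, where $\OPT$ is the least cost
achievable with full knowledge of the input.

The difficulty is to decide how far from the depot to go. A long trip serves more
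of the known requests, but delays every request that it misses. Bienkowski,
Kraska, and Liu~\cite{BKL} obtained ratio $4$ with trips that triple in length.
Maharjan and Sharma~\cite{MS} reached $3.877$ by abandoning a trip when enough
weight is waiting elsewhere. The known deterministic lower bounds are $1+\sqrt2$
for $k=1$~\cite{FS} and $2$ for $k\geq2$~\cite{BS}.

\head{Contribution.}
We prove the main theorem of~\cite{MS}, with $11/3$ in place of $3.877$.

\begin{theorem}\label{thm:main}
For every $k\geq1$, $k$-TRP on an arbitrary metric admits a deterministic
$\frac{11}{3}$-competitive online algorithm. On zero-residual instances, ratio
$3+\epsilon$ is achievable for every $\epsilon>0$.
\end{theorem}

Zero-residual instances are defined through the run of the algorithm of~\cite{MS},
which has a parameter $\alpha\in(1/2,1)$. As in that paper, the second sentence
means that this algorithm has ratio at most $2+2\alpha$ on its zero-residual
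instances, with $\alpha$ taken close to $1/2$. Section~\ref{sec:zero} gives the
definitions.

The proof of the first sentence consists of four short lemmas and treats all $k$
at once. It needs no interruption rules, no residual costs, no charging between
phases, and no linear program. No proof in this paper relies on an outside result.

\head{Extension to Dial-A-Ride Problem.}
In the Dial-A-Ride Problem ($k$-DARP), each request is a passenger to be carried
between two points. Our proof gives ratio $11/3$ for non-preemptive $k$-DARP with
any capacity. For finite capacity the previous bound on general instances was
$4$~\cite{BKL}, and~\cite{MS} asks whether $3.877$ can be reached.

\head{Overview of the Techniques.}
Let $\cL(h)$ be the offline optimum when every completion time is capped at $h$.
This function is concave. Its slope $U(h)$ is the weight that an optimal solution
for cap $h$ leaves unserved at time $h$, and the area under $U$ is at most $\OPT$.

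At time $t$ an online algorithm knows $U$ on $[0,t]$ up to an additive constant.
Running the solution for cap $h$ and returning takes time $2h$. It keeps
$U(h)-U(t)$ more weight waiting than the solution for cap $t$ would. Our algorithm
chooses $h\in[t/2,\,5t/6]$ to minimize the product of these two quantities. If the
minimum is $g$, then $U(h)-U(t)\geq g/(2h)$ on the whole interval. The area under
this hyperbola is what pays for $g$.

\head{Related Work.}
Feuerstein and Stougie~\cite{FS} introduced the online problem and obtained ratio
$9$ on the line. For arbitrary metrics, phase-based algorithms gave
$3+2\sqrt2$ (Krumke {\it et al.}~\cite{KPPS}, extended to $k$ servers
in~\cite{BS}), then $5.14$ (Hwang and Jaillet~\cite{HJ}), and then
$4$~\cite{BKL}. The last bound is proved through the dual of a factor-revealing
linear program. Our phases and our capped objective come from~\cite{HJ,BKL}.
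Better ratios are known for several servers on a line; see~\cite{BS,MS2}.

The closest work is~\cite{MS}, and we use two of its ideas. Our
Lemma~\ref{lem:tel} is its telescoping argument (Lemma~8 there) in the case where
no residual cost arises. Section~\ref{sec:zero}, which concerns its algorithm,
condenses its charging argument (Lemma~9 there). Both are proved here in full.

Choosing trip lengths by weighing duration against waiting weight goes back to the
offline algorithm of Goemans and Kleinberg~\cite{GK}, as does averaging over
lengths on a logarithmic scale. Archer, Levin, and Williamson~\cite{ALW} work
offline with a lower envelope of prize-collecting solutions. The new ingredients
here are the online rule for choosing the cap from the slope of $\cL$, and its
analysis in Lemma~\ref{lem:area}.

\head{Organization of the Paper.}
Section~\ref{sec:model} sets up the model and the capped objective.
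Section~\ref{sec:trp} proves Theorem~\ref{thm:main}. Section~\ref{sec:darp} treats
$k$-DARP, and Section~\ref{sec:disc} lists open questions.

\section{Model and Preliminaries}\label{sec:model}

\noindent{\bf Model.}
The metric is $d$ and the depot is $o$. The input is a finite set of requests
$r=(a_r,x_r,w_r)$, with release time $a_r\geq0$, location $x_r$, and weight
$w_r>0$. An online algorithm learns $r$ at time $a_r$. We write $w(\mathcal X)$
for the weight of a set $\mathcal X$ of requests and $W$ for the total weight.

Let $b_r=\max\{a_r,d(o,x_r)\}$. Requests with $b_r=0$ are served at once at no
cost, so we discard them and assume that some request remains. Put
$m=\min_r b_r>0$. Since $a_r\leq b_r$, an online algorithm recognizes time $m$
when it comes: it is the first time $t$ at which a released request has
$b_r\leq t$.

\head{Plans.}
A \emph{plan} $P$ gives each server an ordered list of requests. No request is
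listed twice, and some may be omitted. Suppose each server leaves $o$ at time $0$
and serves its list in order, as early as the release times allow. Let $c_{Pr}$ be
the resulting service time of $r$, with $c_{Pr}=\infty$ if $r$ is omitted. We use
only the following properties.
\begin{itemize}
\item[(P1)] There are finitely many plans, and one of them has
$\sum_r w_rc_{Pr}\leq\OPT$. Always $c_{Pr}\geq\max\{a_r,m\}$.
\item[(P2)] Deleting requests from a plan delays none of the others.
\item[(P3)] Let $P$ list only requests released by time $t$, and let $h>0$.
Servers that are at $o$ at time $t$ can complete every $r$ with $c_{Pr}\leq h$ by
time $t+c_{Pr}$, and be back at $o$ by time $t+2h$.
\end{itemize}
For (P1), list the requests as an optimal offline solution serves them. (P2) is
the triangle inequality. For (P3), delete the requests that are already completed
or have $c_{Pr}>h$, and follow the remaining lists with delay $t$. Each server
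travels at most $h$, so it needs at most $h$ to return.

\head{Capped Objective.}
For a \emph{cap} $h\geq0$, define
\[
\cost_h(P)=\sum_r w_r\min\{c_{Pr},h\},\qquad \cL(h)=\min_P\cost_h(P).
\]
The sum runs over the whole input, including future requests. A plan attaining the
minimum is \emph{$h$-optimal}. By (P1), $\cL(h)\leq\OPT$ for all $h$, and
$\cL(h)=hW$ for $h\leq m$. Let $U(h)$ be the right derivative of $\cL$ at $h$.

\begin{lemma}\label{lem:slope}
\begin{itemize}
\item[(a)] $U$ is a nonincreasing, right-continuous step function. It equals $W$
on $[0,m)$, vanishes for large $h$, and satisfies
$\int_0^\infty U(h)\,dh\leq\OPT$.
\item[(b)] Let $h\leq t$. A plan that is $h$-optimal for the requests released by
time $t$ is $h$-optimal for the whole input. From these requests alone one can
compute $U(h)-U(t)$, and such a plan $P$ with $w(\{r:c_{Pr}>h\})=U(h)$.
\end{itemize}
\end{lemma}

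\begin{proof}
As a function of $h$, $\cost_h(P)$ is concave, nondecreasing, and piecewise
linear, with right derivative $w(\{r:c_{Pr}>h\})$. Hence $\cL$, a minimum of
finitely many such functions, is also concave, nondecreasing, and piecewise
linear. As $\cL(h)=hW$ on $[0,m]$ and $\cL\leq\OPT$, part (a) follows. Moreover,
for each $h$ one plan attains the minimum throughout some interval
$[h,h+\delta]$. This plan is $h$-optimal and has $w(\{r:c_{Pr}>h\})=U(h)$.

For (b), let $\cL_t$ and $U_t$ be the same functions for the requests released by
time $t$. Let $N$ be the weight of the other requests, and let $t'>t$ be their
first release time ($\infty$ if there are none). At a cap $h<t'$ they contribute
exactly $hN$ to every plan, and by (P2) deleting them increases no other term.
Thus $\cL(h)=\cL_t(h)+hN$ on $[0,t')$, which gives the first claim. It also gives
$U=U_t+N$ on $[0,t]$, so $U(h)-U(t)=U_t(h)-U_t(t)$. For $P$, apply the previous
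paragraph to the released requests. The resulting plan leaves weight
$U_t(h)+N=U(h)$ of the whole input beyond $h$.
\end{proof}

The next lemma says that optimal plans for increasing caps can be combined at no
loss, as long as their starting times are ignored.

\begin{lemma}\label{lem:tel}
Let $h_0<h_1<\cdots$ with $0\leq h_0\leq m$. For $j\geq1$, let $P_j$ be
$h_j$-optimal and write $c_{jr}=c_{P_jr}$. Suppose each request $r$ has an index
$j(r)\geq1$ such that $c_{j(r)r}\leq h_{j(r)}$, and $c_{jr}\geq h_j$ for
$1\leq j<j(r)$. Put $\beta_r=\max\{h_{j(r)-1},\,c_{j(r)r}\}$. Then
$\sum_r w_r\beta_r\leq\OPT$.
\end{lemma}

\begin{proof}
Let $\delta_{jr}=\min\{c_{jr},h_j\}-\min\{c_{jr},h_{j-1}\}\geq0$. Since $P_j$ is
$h_j$-optimal,
\[
\sum_r w_r\delta_{jr}=\cL(h_j)-\cost_{h_{j-1}}(P_j)\leq\cL(h_j)-\cL(h_{j-1}).
\]
We have $\delta_{jr}=h_j-h_{j-1}$ for $j<j(r)$, and
$\delta_{jr}=\beta_r-h_{j-1}$ for $j=j(r)$. So
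$\beta_r\leq h_0+\sum_{j=1}^{J}\delta_{jr}$, where $J=\max_r j(r)$. Summing with
weights gives $\sum_r w_r\beta_r\leq h_0W+\cL(h_J)-\cL(h_0)=\cL(h_J)\leq\OPT$.
\end{proof}

\section{$k$-TRP Algorithm, $k\geq1$}\label{sec:trp}

Algorithm~\ref{alg} works in phases. Phase $j$ starts at time $t_j$ with all
servers at the depot.

\begin{algorithm}[ht]
\caption{\it Adaptive\_Caps}\label{alg}
Wait at $o$ until time $t_1=m$. For $j=1,2,\ldots$, at time $t_j$:
\begin{enumerate}
\item Choose $h_j\in[\,t_j/2,\ 5t_j/6\,]$ minimizing
$2h\,\bigl(U(h)-U(t_j)\bigr)$.
\item Compute an $h_j$-optimal plan $P_j$ of released requests with
$w(\{r:c_{jr}>h_j\})=U(h_j)$.
\item Serve the requests with $c_{jr}\leq h_j$ as in (P3), and wait at $o$ until
$t_{j+1}=t_j+2h_j$.
\end{enumerate}
\end{algorithm}

Steps 1 and 2 can be carried out online by Lemma~\ref{lem:slope}(b). Ties are
broken by any fixed rule. The minimum in Step 1 exists, because the objective is
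nondecreasing on each step of $U$, and each step contains its left endpoint.

For the analysis put $t_0=m/2$ and $h_0=0$. The range in Step 1 ensures that
\begin{equation}\label{eq:growth}
\tfrac38\,t_j\;\leq\;t_{j-1}\;\leq\;\tfrac12\,t_j\qquad(j\geq1).
\end{equation}
In particular $h_{j+1}\geq t_j>h_j$, and the caps tend to infinity. So $U(h_j)$
and $U(t_j)$ vanish for large $j$, and all sums below are finite.

\subsection{Analysis of the Algorithm}

During phase $j$, weight at most $U(h_j)$ is waiting for a later phase.
Accordingly, define the \emph{delay}
\[
D=t_1W+\sum_{j\geq1}2h_j\,U(h_j).
\]

\begin{lemma}\label{lem:delay}
Algorithm~\ref{alg} serves every request, and $\ALG\leq\OPT+D$.
\end{lemma}

\begin{proof}
Let $j(r)$ be the first $j\geq1$ with $c_{jr}\leq h_j$. It exists because
$U(h_j)=0$ for large $j$. By (P3), $C_r\leq t_{j(r)}+c_{j(r)r}$. By
Lemma~\ref{lem:tel}, $\sum_r w_rc_{j(r)r}\leq\OPT$. Finally,
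\[
\sum_r w_rt_{j(r)}=t_1W+\sum_{j\geq1}(t_{j+1}-t_j)\,w(\{r:j(r)>j\})\leq D,
\]
because $t_{j+1}-t_j=2h_j$, and $j(r)>j$ implies $c_{jr}>h_j$.
\end{proof}

\begin{lemma}\label{lem:area}
$D\leq\frac83\int_0^\infty U(h)\,dh$.
\end{lemma}

\begin{proof}
For $j\geq1$, let $g_j=2h_j\bigl(U(h_j)-U(t_j)\bigr)\geq0$ be the minimum found in
Step 1, and let $W_j=U(t_{j-1})-U(t_j)$. Then
$2h_jU(h_j)=g_j+(t_{j+1}-t_j)U(t_j)$. Since $W=U(t_0)$, summation by parts gives
\begin{equation}\label{eq:parts}
D=\sum_{j\geq1}\,(t_jW_j+g_j).
\end{equation}

Slice the region under $U$ horizontally at the heights $U(t_j)$. That is, write
$U=\sum_{j\geq1}V_j$ with
\[
V_j(h)=\min\{U(h),U(t_{j-1})\}-\min\{U(h),U(t_j)\}.
\]
The function $V_j$ equals $W_j$ on $[0,t_{j-1}]$, equals $U(h)-U(t_j)$ on
$[t_{j-1},t_j]$, and is zero afterwards. In particular it is nonincreasing.
By~\eqref{eq:growth} and the minimality of $g_j$,
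\[
V_j(h)=W_j\ \text{ on }\bigl[0,\tfrac38t_j\bigr],\qquad
V_j(h)\geq\frac{g_j}{2h}\ \text{ on }\bigl[\tfrac12t_j,\tfrac56t_j\bigr].
\]
Between these two intervals, $V_j(h)\geq V_j(t_j/2)\geq g_j/t_j$. Integrating over
the three intervals from left to right,
\[
\int_0^\infty V_j(h)\,dh\;\geq\;\frac38\,t_jW_j+\frac{g_j}{8}
+\frac{g_j}{2}\ln\frac53\;\geq\;\frac38\,(t_jW_j+g_j).
\]
The last step uses $\ln\frac53>\frac12$, that is, $\frac{25}{9}>e$. Sum over $j$
and apply~\eqref{eq:parts}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (all instances)]
By Lemmas~\ref{lem:delay}, \ref{lem:area}, and~\ref{lem:slope}(a),
$\ALG\leq\OPT+\frac83\OPT=\frac{11}{3}\OPT$.
\end{proof}

\subsection{Zero-Residual Instances}\label{sec:zero}

We first recall the algorithm of~\cite{MS}, which defines this class. From here on
$h_j$ and $P_j$ refer to that algorithm. Fix $\alpha\in(1/2,1)$ and put
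\[
q=1+2\alpha,\qquad \theta=\frac{q\alpha-1}{3-q}>0,\qquad h_0=m,\qquad h_1=qm.
\]
Phase $j\geq1$ starts at time $h_j$. The servers leave the depot along a plan
$P_j$ that is $h_j$-optimal for the released requests, and hence for the whole
input by Lemma~\ref{lem:slope}(b). Let $\cA_j$ be the set of requests with
$c_{jr}<h_j$ that were not registered in an earlier phase. A request $r\in\cA_j$
is \emph{registered} at time $h_j+c_{jr}$ if the servers follow $P_j$ that long.
Phases are counted until all requests are registered. Define
\begin{align*}
\cT_j&=\{r\in\cA_j: c_{jr}>\alpha h_j\},\\
\cQ_j&=\{r\notin\cA_j: a_r\leq(1+\alpha)h_j,\ r\text{ not registered before
phase }j\}.
\end{align*}

The phase can be \emph{cut} in two ways. It is cut at a release time $h_j+u$ with
$0<u<\alpha h_j$ if the weight of $\{r\in\cA_j:c_{jr}>u\}$ is positive and is at
most $(1-\alpha)/\theta$ times the weight released in $(h_j,h_j+u]$. Failing that,
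it is cut at time $(1+\alpha)h_j$ if $w(\cQ_j)\geq\theta\,w(\cT_j)$. After a cut
the servers return, and $h_{j+1}=qh_j$. A phase that is not cut is \emph{long}:
the servers follow $P_j$ until time $2h_j$ and return, and $h_{j+1}=3h_j$. All we
need from these rules is that
\begin{equation}\label{eq:long}
(3-q)\,w(\cQ_j)\leq(q\alpha-1)\,w(\cT_j)\qquad\text{for every long phase }j.
\end{equation}

\begin{definition}[\cite{MS}]
An instance is \emph{zero-residual} (for $\alpha$) if, for every $j$, all of
$\cA_j$ is registered in phase $j$.
\end{definition}

In~\cite{MS} this is written $e_j=0$, where $e_j$ sums the positive terms
$w_r(h_j-c_{jr})$ over the requests of $\cA_j$ left unregistered in phase $j$.

\begin{proof}[Proof of Theorem~\ref{thm:main} (zero-residual instances)]
Let $j(r)$ be the first $j\geq1$ with $c_{jr}<h_j$. It exists because
$w_r\min\{c_{jr},h_j\}\leq\OPT$ and $h_j\to\infty$. On a zero-residual instance,
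$\cA_j=\{r:j(r)=j\}$. So $C_r\leq h_{j(r)}+\beta_r$, with $\beta_r$ as in
Lemma~\ref{lem:tel}. Put $E_r=h_{j(r)}-q\beta_r$. That lemma gives
\[
\ALG\leq(1+q)\,\OPT+\sum_r w_rE_r .
\]
Fix $r$ and write $j=j(r)$.
\begin{itemize}
\item If $r\in\cT_j$, then $\beta_r>\alpha h_j$, so $E_r\leq-(q\alpha-1)h_j<0$.
\item If $E_r>0$, then $h_j>q\beta_r\geq qh_{j-1}$. So $j\geq2$, phase $j-1$ is
long, and $E_r\leq(3-q)h_{j-1}$. Since $q>2$, we also have
$a_r\leq\beta_r<\frac32h_{j-1}<(1+\alpha)h_{j-1}$. Thus $r\in\cQ_{j-1}$.
\end{itemize}
The sets $\cT_j$ are disjoint, so by~\eqref{eq:long},
\[
\sum_r w_rE_r\leq\sum_{j\text{ long}}h_j\Bigl((3-q)\,w(\cQ_j)
-(q\alpha-1)\,w(\cT_j)\Bigr)\leq0 .
\]
Hence $\ALG\leq(2+2\alpha)\OPT$. This is at most $(3+\epsilon)\OPT$ whenever
$\alpha\leq(1+\epsilon)/2$.
\end{proof}

\section{$k$-DARP, $k\geq1$}\label{sec:darp}

A request now has a pickup point $x_r$ and a delivery point $y_r$, and $C_r$ is
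its delivery time. Each server has a capacity, finite or infinite. In the
non-preemptive problem a passenger stays on one server from pickup to delivery.

\begin{theorem}\label{thm:darp}
For every $k\geq1$ and every capacity, Algorithm~\ref{alg} is
$\frac{11}{3}$-competitive for non-preemptive $k$-DARP on an arbitrary metric.
\end{theorem}

\begin{proof}
Define $m$ as before, using $b_r=\max\{a_r,d(o,x_r)\}+d(x_r,y_r)$. A plan now
gives each server a list of pickups and deliveries that respects its capacity.
Each included request has both events on one list, pickup first. Let $c_{Pr}$ be
the delivery time when all events happen as early as possible.

(P1) holds as before. Deleting both events of a request raises no load and, by the
triangle inequality, delays no other event. This is (P2). For (P3), delete the
requests that are already delivered or have $c_{Pr}>h$. Every remaining list ends
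by time $h$ with its server empty, so all servers are back at $o$, empty, by time
$t+2h$. Lemmas~\ref{lem:slope}--\ref{lem:area} use only (P1)--(P3).
\end{proof}

\section{Discussion and Future Directions}\label{sec:disc}

Interruptions are not needed to go below $4$. It suffices to keep the cap smaller
than the current time, and to use what is known about larger caps in choosing it.

\head{Parameter Tuning.}
We chose $11/3$ for its simple arithmetic. For $\rho\in(2,3]$, replace $5/6$ by
$(\rho-1)/2$ in Step 1 and $3/8$ by $1/\rho$ in the analysis. The last inequality
in the proof of Lemma~\ref{lem:area} then holds whenever
$\rho\,(1+\ln(\rho-1))\geq4$, and the ratio is $1+\rho$. Taking $\rho=2.658$ gives
$3.658$.

\head{Time Complexity.}
As in~\cite{BKL,MS}, the algorithm solves NP-hard offline problems exactly. We do
not claim a polynomial running time.

\head{Tighter Bounds.}
A gap to the lower bounds remains. For one server of capacity one, the best
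deterministic ratio for non-preemptive DARP now lies between $3$~\cite{FS} and
$3.658$. We do not know whether combining adaptive caps with interruptions gives
ratio $3$ on all instances.

\end{document}
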